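# Very Small Flux Superpotentials on Calabi-Yau Threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flux superpotential of type IIB string theory can be far smaller than in known examples, without exceeding the D3-brane tadpole. We construct explicit vacua of the no-scale supergravity on orientifolds of two toric hypersurfaces, with Hodge numbers $(185,5)$ and $(127,7)$. They have $0<W_0<10^{-3590}$ and $0<W_0<10^{-5271}$, whereas the smallest previous value known to us is $10^{-95}$. The dilaton and all complex structure moduli are massive, and no truncation of the moduli space is made. The solutions arise from isolated supersymmetric vacua at weak coupling, by making the NS fluxes on a pair of conifolds unequal. In the two families, $-\log W_0$ grows as the square and as the cube of the flux tadpole.

## 1. Introduction

Three-form fluxes on a type IIB Calabi-Yau orientifold generate a superpotential $W$ for the dilaton and the complex structure moduli [2,3]. The KKLT scenario [4] needs its vacuum value $W_0=e^{\mathcal K/2}|W|$ to be small. The fluxes are integers bounded by a tadpole condition, so one would like to know how small $W_0$ can be.

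Giryavets, Kachru, Tripathy and Trivedi [1] studied this question on threefolds of full $SU(3)$ holonomy. Working on symmetric slices of moduli space, they found supersymmetric solutions with a flat direction. They also found nonsupersymmetric solutions with $W_0\approx10^{-4}$, in units $(2\pi)^2\alpha'=1$.

Both results have since been extended. Solutions with $W=0$ have been related to symmetries and to elliptic curves [5,6]. Perturbatively flat vacua gave $W_0\approx 2\times10^{-8}$ [7] and then $10^{-95}$ [8], the smallest explicit value we know of. That mechanism has been combined with conifolds [9]. Vacua with small $W_0$ and heavy moduli were studied in [10], where the examples have $-\log W_0$ at most linear in the tadpole.

We find the following vacua, using the same tadpole condition as [8]. Each one saturates it.

| Model | $(h^{1,1},h^{2,1})$ | $N_{\rm flux}$ | $g_s$ | $W_0$ |
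|---|---|---|---|---|
| S | $(127,7)$ | 136 | 0.011 | $<10^{-5271}$ |
| H | $(185,5)$ | 192 | 0.036 | $<10^{-3590}$ |
| H, all fluxes even | $(185,5)$ | 192 | 0.15 | $<10^{-214}$ |

The idea is as follows. A conifold with one unit of RR flux and $K$ units of NS flux contributes a term of size $e^{-2\pi K/g_s}$ to $W$ [3,11]. Normally the other fluxes contribute much more. We arrange for them to have $W=dW=0$ exactly, at an isolated point where $1/g_s$ is of order $N_{\rm flux}$ or $N_{\rm flux}^2$. The conifold term is then the leading contribution, and its exponent is a product of two large numbers. All the necessary periods reduce to short one-dimensional integrals, so no numerical search is needed.

As in [1], we work in no-scale supergravity and do not stabilize the Kähler moduli. The entries of the table are leading terms of an expansion whose parameter is about as small as $W_0$ itself.

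In §2 we describe the threefolds and their orientifolds, and in §3 the cycles, periods and fluxes. The supersymmetric solutions are given in §4 and the solutions with small $W_0$ in §5. We discuss the scope of the results in §6. Two appendices treat the integrality of the cycles and the corrections to the leading solution.

## 2. The two models

### 2.1 The threefolds

Both models are smooth toric Calabi-Yau hypersurfaces $X$, obtained by compactifying

$$y^2=2x^3-3x^2+P(u,v),\qquad \Omega=\frac{\sqrt3}{2\pi}\,\frac{dx}{y}\wedge\frac{du}{u}\wedge\frac{dv}{v}. \tag{2.1}$$

Here $P$ is a Laurent polynomial. Its Newton polygon is

- in model H, the hexagon with vertices $u^{\pm1},v^{\pm1},(uv)^{\pm1}$;
- in model S, the square with vertices $u^{\pm1}v^{\pm1}$.

Let $n=6$ or $8$ be the number of lattice points on the boundary of the polygon. The Newton polytope of (2.1), centered on the monomial $xy$, is the standard reflexive polytope for a Weierstrass fibration. The base is the toric surface whose fan is defined by the polygon. Thus $X$ is the Batyrev mirror [12] of that fibration, which has $h^{1,1}=n-1$ and $\chi=-60(12-n)$. Therefore

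$$(h^{1,1},h^{2,1})(X)=(185,5)\ \ \text{for H},\qquad (127,7)\ \ \text{for S}. \tag{2.2}$$

The $n+1$ coefficients of $P$, modulo rescalings of $u$ and $v$, are all the complex structure moduli.

Batyrev's regularity condition reduces here to three requirements. The vertex coefficients of $P$ must be nonzero, the edge polynomials must have simple roots, and no critical value of $P$ may equal $0$ or $1$. When a nondegenerate critical value passes through $0$, the threefold acquires a node at $x=y=0$.

### 2.2 The orientifolds

We use the involution $y\to-y$. It reverses $\Omega$ and exists for every $P$, so all of $H^3(X)$ is odd.

It is also an element of the ambient torus, so it preserves every toric divisor. The only reducible toric divisors occur in model S. Their components are labeled by the roots of the edge polynomials of $P$, which do not involve $y$. Since the components of toric divisors span $H^2(X)$ [12], all of $H^2(X)$ is even.

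By the Lefschetz formula the fixed locus has $\chi_f=2(h^{1,1}+h^{2,1}+2)$. We place four D7-branes on each O7-plane. The tadpole condition, eq. (2.10) of [8], is then

$$N_{\rm flux}+2N_{D3}=\frac{\chi_f}{2}=\begin{cases}192&\text{model H},\\136&\text{model S},\end{cases}\qquad N_{\rm flux}=\int_XH_3\wedge F_3 . \tag{2.3}$$

### 2.3 Special loci and coordinates

Write $p_j$ for the critical points of $P$ and $w_j=P(p_j)$ for the critical values. Our vacua lie on or near loci where some of the $w_j$ coincide. Since $\delta w_j=(\delta P)(p_j)$, it is easy to use critical values as coordinates there.

**Model H.** Let $g=u+v+uv+u^{-1}+v^{-1}+(uv)^{-1}$ and $\omega=e^{2\pi i/3}$. The critical points of $g$ are:

- $p_1=(\omega,\omega)$ and $p_2=(\omega^2,\omega^2)$, with $g=-3$;
- $p_3=(1,-1)$, $p_4=(-1,1)$ and $p_5=(-1,-1)$, with $g=-2$;
- $p_6=(1,1)$, with $g=6$.

The special locus is

$$P=w_1+(w_5-w_1)(g+3),\qquad w_1=w_2,\quad w_3=w_4=w_5 . \tag{2.4}$$

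Near it, $w_1,\dots,w_5$ are coordinates on the full moduli space. To see this, note that $u-u^{-1}$ separates $p_1$ from $p_2$ and vanishes at $p_3,p_4,p_5$. The functions $1$, $u+u^{-1}$, $v+v^{-1}$, $uv+(uv)^{-1}$ agree at $p_1$ and $p_2$, and their values at $p_1,p_3,p_4,p_5$ form a matrix of determinant $16$.

**Model S.** The special locus is

$$P=c_0+\alpha\Big(uv+\frac1{uv}\Big)+\beta\Big(\frac uv+\frac vu\Big). \tag{2.5}$$

The critical points form four pairs:

$$p_{1,2}=\pm(1,1),\quad p_{3,4}=\pm(1,-1),\quad p_{5,6}=\pm(i,-i),\quad p_{7,8}=\pm(i,i).$$

Their critical values are $c_0\pm2(\alpha+\beta)$ for the first two pairs and $c_0\pm2(\alpha-\beta)$ for the last two. On this locus, therefore,

$$w_1+w_3=w_5+w_7 . \tag{2.6}$$

The values of the remaining monomials $u^{\pm1},v^{\pm1}$ at $p_1,p_3,p_5,p_7$ form four orthogonal vectors. So $w_1,w_5,w_7$ and the four splittings $w_{2j-1}-w_{2j}$ are coordinates on the full moduli space.

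## 3. Cycles, periods and fluxes

### 3.1 Facts common to both models

*The elliptic fibers.* Over the $w$-plane, $X$ is birational to a fiber product of elliptic surfaces, as in [13]. The two fibers are

$$E_w:\ y^2=2x^3-3x^2+w,\qquad C_w:\ P(u,v)=w .$$

The curve $E_w$ has $j=432/[w(1-w)]$. Let $A$ be its one-cycle that vanishes at $w=0$, and let $B$ be the one that vanishes at $w=1$, with $A\cdot B=1$. The periods of $(\sqrt3/2\pi)\,dx/y$ are

$$\pi_A={}_2F_1(\tfrac16,\tfrac56;1;w),\qquad \pi_B(w)=i\pi_A(1-w).$$

Their ratio $t=\pi_B/\pi_A$ has $dt/dw\neq0$ for $w\neq0,1$, because the Wronskian does not vanish. Near $w=0$ we have $t=\frac1{2\pi i}\log\frac w{432}+O(w)$. From $j=q^{-1}+744+\cdots$, the inverse function is

$$w=\varphi(t)=432\,\big(q-312\,q^2+O(q^3)\big),\qquad q=e^{2\pi it}. \tag{3.1}$$

*Three-cycles.* Suppose that $w_i$ and $w_j$ coincide on the special locus. The corresponding fiber $C_w$ is of type $I_2$ or $I_3$, so the same circle $\delta\subset C_w$ vanishes at both critical values. Its period

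$$\varpi=\oint_\delta \frac{d\log u\wedge d\log v}{dP}$$

is holomorphic in $w$ and in the moduli near that fiber. At a critical point, up to a phase,

$$\varpi=\frac{2\pi}{\sqrt{\det{\rm Hess}\,P}}, \tag{3.2}$$

where the Hessian is taken in $\log u,\log v$.

Over a path from $w_j$ to $w_i$, the circle $\delta$ sweeps out a two-sphere $\ell_{ij}$. For any one-cycle $\gamma$ of $E_w$ we obtain a three-cycle $\ell_{ij}\times\gamma$. Cycles of this type appear in [14].

When $w_1$ and $w_2$ are near $0$, we also have the two conifold spheres $\Sigma_1,\Sigma_2$. The sphere $\Sigma_j$ is swept out by $\delta\times A$ over the path from $0$ to $w_j$. The periods are

$$\int_{\ell_{ij}\times\gamma}\Omega=\int_{w_j}^{w_i}\varpi\,\pi_\gamma\,dw,\qquad \int_{\Sigma_j}\Omega=\int_0^{w_j}\varpi\,\pi_A\,dw . \tag{3.3}$$

Appendix A shows that these are integral cycles of $X$, with intersection numbers

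$$\begin{aligned}(\ell_{ij}\times\gamma)\cdot(\ell_{kl}\times\gamma')&=-(\delta_{ik}-\delta_{il}-\delta_{jk}+\delta_{jl})\,(\gamma\cdot\gamma'),\\ (\ell_{12}\times B)\cdot\Sigma_1&=-(\ell_{12}\times B)\cdot\Sigma_2=1 .\end{aligned} \tag{3.4}$$

*Superpotential and Kähler potential.* We identify each flux with its dual cycle. Then

$$W=\int_{F_3}\Omega-\tau\int_{H_3}\Omega,\qquad N_{\rm flux}=F_3\cdot H_3,\qquad \mathcal K=-\log(2\,{\rm Im}\,\tau)-\log I .$$

The sign convention makes $N_{\rm flux}$ positive on solutions. The volume integral is

$$I=\Big|\int_X\Omega\wedge\bar\Omega\Big|=\frac{12}{\pi^2}\int\frac{d^2x\;d^2\!\log u\;d^2\!\log v}{|2x^3-3x^2+P|}.$$

We need only a lower bound on it. Restricting the integral to $|x|\le1$ and $e^{-1}\le|u|,|v|\le e$, a region of volume $16\pi^3$, gives

$$I\ \ge\ \frac{600}{5+\max|P|}, \tag{3.5}$$

with the maximum taken over that region. A vacuum is a solution of $D_aW=\partial_aW+\mathcal K_aW=0$, where $a$ runs over $\tau$ and all complex structure moduli.

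*The conifold flux.* In both models the flux is the sum of a conifold part and a bulk part. The conifold part is

$$F_3^{\rm c}=\ell_{12}\times B,\qquad H_3^{\rm c}=K_1\Sigma_1-K_2\Sigma_2 . \tag{3.6}$$

It contributes $K_1+K_2$ to $N_{\rm flux}$. Its contribution to $W$ is $U_1-U_2$, where

$$U_j=\int_0^{w_j}\varpi\,\pi_A\,\big(t(w)-K_j\tau\big)\,dw . \tag{3.7}$$

The bulk part lies over other regions of the $w$-plane, so there are no cross terms in $N_{\rm flux}$.

### 3.2 Bulk flux for model H

Choose integers $a,c>0$ and $b$ with $D=4ac-b^2>0$, and set $t_0=(-b+i\sqrt D)/2a$. We require $j(t_0)\ne0$.

The equation $432/[w(1-w)]=j(t_0)$ has a root $w_*$ with ${\rm Re}\,w_*\geq\frac12$. Let $A',B'$ be a symplectic basis of one-cycles near $w_*$, chosen so that its period ratio $\hat t(w)$ equals $t_0$ at $w_*$. We take

$$F_3^{\rm b}=\ell_{35}\times aB'-\ell_{45}\times(cA'+bB'),\qquad H_3^{\rm b}=\ell_{35}\times A'+\ell_{45}\times B' . \tag{3.8}$$

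By (3.4),

$$N_{\rm flux}=K_1+K_2+2a-b+2c . \tag{3.9}$$

### 3.3 Bulk flux for model S

For an integer $m\ge2$ we take

$$\begin{aligned}F_3^{\rm b}&=\ell_{34}\times(m+1)B+\ell_{56}\times2mB+\ell_{78}\times(2mB-mA),\\ H_3^{\rm b}&=(\ell_{34}+\ell_{56}+\ell_{78})\times A .\end{aligned} \tag{3.10}$$

This gives

$$N_{\rm flux}=K_1+K_2+10m+2 . \tag{3.11}$$

## 4. Supersymmetric solutions

First let $K_1=K_2=K$, so that $H_3^{\rm c}=K\,\ell_{12}\times A$. The fluxes then have the form $F_3=\sum_r\ell_r\times f_r$ and $H_3=\sum_r\ell_r\times h_r$. Let $s_r$ be the difference of the two critical values joined by $\ell_r$. By (3.3),

$$W=\sum_r s_r\Phi_r,\qquad \Phi_r\big|_{s=0}=\varpi\,(\pi_{f_r}-\tau\pi_{h_r}), \tag{4.1}$$

with $\Phi_r$ holomorphic.

Every solution of $s_r=\Phi_r=0$ has $W=dW=0$ exactly. In both models the $s_r$ make up half of the fields. The Hessian of $W$ therefore has the block form

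$$\begin{pmatrix}*&J\\J^T&0\end{pmatrix},$$

where $J$ is the Jacobian of the $\Phi_r$ with respect to the other half. All fields are massive if and only if $\det J\neq0$.

The mechanism behind (4.1) is the one responsible for the flat directions in [1,6]. Here there are enough equations to leave none.

### 4.1 Model H

The equations are

$$t(w_1)=K\tau,\qquad a\hat t(w_5)=\tau,\qquad -c-b\,\hat t(w_5)=\tau\,\hat t(w_5). \tag{4.2}$$

The last two imply $a\hat t^2+b\hat t+c=0$. They are solved by

$$w_5=w_*,\qquad \tau=\tau_0=\frac{-b+i\sqrt D}2 . \tag{4.3}$$

Their Jacobian in $(\tau,\hat t)$ is $\pm(b+2at_0)=\pm i\sqrt D$, which is nonzero.

For $K\,{\rm Im}\,\tau_0\ge2$, the first equation has the simple solution $w_1=\varphi(K\tau_0)$, with $|w_1|<10^{-2}$. The sixth critical value $9w_*-8w_1$ is then far from $0$ and $1$. So $X$ is smooth, and all six fields are massive.

### 4.2 Model S

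The equations are

$$t(w_1)=K\tau,\quad t(w_3)=\frac{\tau}{m+1},\quad t(w_5)=\frac\tau{2m},\quad t(w_7)=\frac\tau{2m}+\frac12 .$$

Inserting them into (2.6) leaves one equation for the dilaton:

$$\varphi(K\tau)+\varphi\Big(\frac\tau{m+1}\Big)=\varphi\Big(\frac\tau{2m}\Big)+\varphi\Big(\frac\tau{2m}+\frac12\Big). \tag{4.4}$$

The odd powers of $q$ cancel on the right. By (3.1), that side equals $-432\cdot624\,e^{2\pi i\tau/m}$ to leading order. Dividing by the second term on the left, we get

$$1+624\,e^{2\pi i\tau/m(m+1)}=O(624^{-m}).$$

The estimate holds on a unit disc around the zero of the left side given in (4.5). By Rouché's theorem, (4.4) has a simple root at

$$\tau_0=m(m+1)\Big(\frac12+\frac{i\log624}{2\pi}\Big)+O(m^2\,624^{-m}). \tag{4.5}$$

Because the root is simple, $\det J\neq0$ and all eight fields are massive. The same conclusions hold if the negligible term $\varphi(K\tau)$ is dropped.

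The competition between two exponentials resembles the racetrack of [7], but here $W$ vanishes exactly. Note that ${\rm Im}\,\tau_0$ is quadratic in $m$, while the tadpole is linear. For example, $K=1$ and $m=13$ give a supersymmetric vacuum with $N_{\rm flux}=134$ and $1/g_s\approx186$.

## 5. Nonsupersymmetric solutions

### 5.1 The general solution

Now take $K_1<K_2\le2K_1$. We proceed in three steps.

*I) The bulk.* Set $w_1=w_2=0$ and solve the bulk equations of §4. This gives (4.3) in model H, and the root of (4.4) without its first term in model S. Call the resulting dilaton $\tau_0$.

Let $\xi$ denote the displacements from this point of $\tau$ and of all moduli other than $w_1,w_2$. The bulk superpotential has the form (4.1), so

$$W_{\rm b}=\tfrac12\,\xi\cdot Q\xi+(w_1R_1+w_2R_2)\cdot\xi+\text{cubic terms}, \tag{5.1}$$

where every term contains a factor of $\xi$. The Jacobians computed in §4 show that $Q$ is invertible. The full superpotential is $W=W_{\rm b}+U_1-U_2$.

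*II) The conifolds.* At leading order $\xi=0$, and the equation for $w_j$ sets the integrand of (3.7) to zero at the upper limit. Hence $t(w_j)=K_j\tau_0$, or

$$w_j\simeq432\,e^{2\pi iK_j\tau_0}.$$

Let $\varpi_0$ be the value of $\varpi$ at the node. Then

$$U_j\simeq\frac{\varpi_0}{2\pi i}\int_0^{w_j}\log\frac w{w_j}\,dw=-\frac{\varpi_0w_j}{2\pi i}. \tag{5.2}$$

For $K_1=K_2$ the two terms in $W$ cancel, as they must. For $K_1<K_2$ the first one dominates.

*III) Corrections.* Define

$$\epsilon=e^{-2\pi K_1{\rm Im}\,\tau_0}.$$

The conifolds displace the bulk fields by $O(K_1\epsilon)$. Since $W_{\rm b}$ has no linear term, this changes $W$ only at second order.

Appendix B makes this precise for the full equations $D_aW=0$. For fixed bulk flux and sufficiently small $\epsilon$, they have a unique solution near the one just described. At that solution the dilaton and all complex structure moduli are massive. Using (3.2), its superpotential is

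$$W_0=\frac{432\,\epsilon\;\big|1-e^{2\pi i(K_2-K_1)\tau_0}\big|}{\sqrt{2\,{\rm Im}\,\tau_0\;I\;|\det{\rm Hess}\,P(p_1)|}}\;\Big(1+O(K_1^2\epsilon)\Big). \tag{5.3}$$

This is nonzero, because $I$ is finite at a nodal point. In the examples below, the factor $|1-e^{2\pi i(K_2-K_1)\tau_0}|$ differs from $1$ by less than $10^{-17}$.

### 5.2 Model H

At the nodal point $P=w_*(g+3)$. Hence $\det{\rm Hess}\,P(p_1)=3w_*^2$, and in (3.5) we have

$$\max|P|\le(3+4e+2e^2)|w_*|<29|w_*| .$$

The resulting bound on (5.3) decreases with $|w_*|$, and $|w_*|\ge\frac12$. Evaluating it at $|w_*|=\frac12$ gives

$$W_0<90\,D^{-1/4}\,e^{-\pi K_1\sqrt D}. \tag{5.4}$$

As an explicit example, take

$$(a,b,c)=(31,31,32),\qquad (K_1,K_2)=(48,49).$$

The form $(a,b,c)$ is primitive with $D=3007$, so $j(t_0)\neq0$. We have $N_{\rm flux}=97+95=192$ and ${\rm Im}\,\tau_0=27.42$. Since $48\pi\sqrt{3007}=8269.09$, we find $\epsilon=6.0\times10^{-3592}$ and

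$$\boxed{0<W_0<10^{-3590}} \tag{5.5}$$

Odd fluxes are allowed in the conventions of [8], but on orientifolds they can require additional discrete data [15]. As in [1], we therefore also give an example with only even fluxes. Take $(a,b,c)=(7,7,8)$ and $(K_1,K_2)=(12,13)$, and multiply both $F_3$ and $H_3$ by two.

The solution is unchanged, $W$ doubles, and $N_{\rm flux}=4(25+23)=192$. Now $D=175$ and $\epsilon=2.6\times10^{-217}$, so

$$0<W_0<10^{-214}. \tag{5.6}$$

### 5.3 Model S

From (2.5), $\det{\rm Hess}\,P(p_1)=16\alpha\beta$. At the nodal point

$$4(\alpha+\beta)=-w_3,\qquad 4(\alpha-\beta)=w_5-w_7,$$

with $|w_3|\ll|w_5|$ and $w_7\simeq-w_5$. It follows that

$$\sqrt{|16\alpha\beta|}\simeq|w_5|\simeq432\cdot624^{-(m+1)/2}.$$

By (4.5), $\epsilon\simeq624^{-K_1m(m+1)}$. Thus (5.3) becomes

$$W_0\simeq\frac{624^{-(m+1)(K_1m-1/2)}}{\sqrt{2\,{\rm Im}\,\tau_0\;I}}, \tag{5.7}$$

up to relative corrections of order $K_1m^2\,624^{-m}$.

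As an explicit example, take

$$m=9,\qquad (K_1,K_2)=(21,23).$$

Then $N_{\rm flux}=44+92=136$ and ${\rm Im}\,\tau_0=92.19$. The numerator of (5.7) is $624^{-1885}=1.2\times10^{-5269}$. The coefficients of $P$ are below $10^{-11}$, so (3.5) gives $I\geq119$. Therefore

$$\boxed{0<W_0<10^{-5271}} \tag{5.8}$$

## 6. Discussion

We have found flux vacua in which $-\log W_0$ is about 38 and 55 times larger than in [8], with five and seven complex structure moduli respectively. In a perturbatively flat vacuum one modulus has a mass set by $W_0$. Here the Hessian of $W$ has an inverse that stays bounded as $\epsilon\to0$, so there is no such light field.

The tadpole of each manifold is fixed, but the formulae show how the result depends on it. Dividing $N_{\rm flux}$ optimally between the bulk and the conifolds gives

$$-\log W_0\simeq\frac{\pi}{8\sqrt3}\,N_{\rm flux}^2\quad\text{(H)},\qquad -\log W_0\simeq\frac{\log624}{1350}\,N_{\rm flux}^3\quad\text{(S)}.$$

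The linear behavior seen in the examples of [10] is therefore not a general bound.

Three qualifications should be kept in mind.

First, $e^{2\pi i\tau}$ is much larger than $W_0$ in our examples, unlike in [8]. It therefore matters that the D7-branes sit on the O7-planes. The F-theory fourfold is then $(X\times T^2)/\mathbb Z_2$, whose periods factorize, and the flux superpotential has no D$(-1)$-instanton corrections [16].

Second, the conifolds lie on an O7-plane and carry only one or two units of RR flux. Their tips are not described by ten-dimensional supergravity. Our solutions rely instead on the holomorphic superpotential, and they depend very weakly on $\mathcal K$. For instance, a warping term $|w_j|^{2/3}$ in $\mathcal K$ [17] would add only $O(\epsilon^{1/3})$ to the equations for $w_j$, because $K_2\le 2K_1$.

Third, we have not treated the Kähler moduli or the open string moduli. Whether these solutions can be completed to KKLT vacua remains open. It would also be interesting to know the highest power of $N_{\rm flux}$ that $-\log W_0$ can reach with a given number of moduli.

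## Appendix A. More details on the cycles

Compactify the $(u,v)$ torus to the toric surface whose anticanonical polytope is the Newton polygon of $P$. Blow up the points where $P=0$ meets the toric boundary, and remove the proper transform of the boundary.

This gives a smooth surface $Y$ with a proper genus-one fibration $P:Y\to\mathbb C$. The form $d\log u\wedge d\log v$ is holomorphic and nowhere zero on $Y$. Let $X^\circ\subset Y\times\mathbb C^2$ be the threefold defined by (2.1). It is smooth, $\Omega$ has no zeros on it, and it contains all the cycles of §3.1.

Since $X$ is projective, the birational map $X^\circ\dashrightarrow X$ is defined outside a set of complex dimension at most one. Where it is defined, it identifies two nowhere vanishing three-forms. It is therefore étale, and hence an open immersion. A real three-cycle can be moved off a complex curve in a threefold. Our cycles thus define classes in $H_3(X,\mathbb Z)$, with the same periods and intersection numbers as in $X^\circ$.

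For an $I_k$ fiber, the spheres $\ell_{ij}$ are the roots of the usual negative definite $A_{k-1}$ lattice. Away from $w=0,1$, the threefold is locally a topological product of part of $Y$ with the elliptic fiber. This gives the first line of (3.4).

The cycle $\ell_{12}\times B$ meets $\Sigma_j$ only over $w_j$. There the intersection is the single transverse point $p_j\times(A\cap B)$, so the intersection number is $\pm1$. Moreover $\Sigma_1-\Sigma_2=\ell_{12}\times A$, and $(\ell_{12}\times B)\cdot(\ell_{12}\times A)=2$. This fixes both signs.

Changing the branch of $t(w_j)$ adds multiples of $\Sigma_j$ to $F_3$. This does not affect $N_{\rm flux}$, because the $\Sigma_j$ are disjoint three-spheres.

## Appendix B. More details on the corrections

Fix the bulk flux. The constants implied by $O(\cdot)$ below depend on it, but not on $K_1$ or $K_2$.

Near the nodal point, $W_{\rm b}$ and $\varpi$ are holomorphic in $(\xi,w_1,w_2)$. By the Picard-Lefschetz formula, $I$ is a real analytic function plus a constant multiple of $\sum_j|Z_j|^2\log|Z_j|^2$. Here $Z_j=\int_{\Sigma_j}\Omega$ is $w_j$ times a nonvanishing holomorphic function. Together with (3.5), this shows that the $\mathcal K_a$ are bounded. So are their derivatives with respect to $\xi$, $\log w_j$ and the conjugate variables.

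Introduce coordinates $\eta_j$ by

$$w_j=\varphi(K_j\tau+\eta_j),$$

and consider the ball $|\xi|,|\eta|\le\epsilon^{1/2}$. In this ball $w_j=O(\epsilon)$. Along the ray from $0$ to $w_j$,

$$t(w)-K_j\tau=\eta_j+\frac1{2\pi i}\log\frac w{w_j}+O(\epsilon),$$

and hence

$$U_j=\varpi_0w_j\Big(\eta_j-\frac1{2\pi i}+O(|\xi|+\epsilon)\Big). \tag{B.1}$$

The F-terms in the original coordinates $(\xi,w_1,w_2)$ are

$$\begin{aligned}D_\xi W&=Q\xi+r_0,\\ D_{w_1}W&=R_1\cdot\xi+\varpi_0\eta_1+r_1,\\ D_{w_2}W&=R_2\cdot\xi-\varpi_0\eta_2+r_2 .\end{aligned} \tag{B.2}$$

The remainders $r$ have five sources:

- The other terms from (5.1) are $O(\epsilon+|\xi|^2)$.
- The derivative $\partial_\tau U_j=-K_jZ_j$ is $O(K_1\epsilon)$.
- The derivatives of $U_j$ through the moduli dependence of $\varpi$ are $O(\epsilon)$.
- Replacing $\varpi\pi_A$ by $\varpi_0$ at the upper limit gives an error $O\big(|\eta|(|\xi|+\epsilon)\big)$.
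- The supergravity terms $\mathcal K_aW$ are $O(\epsilon+|\xi|^2)$.

The derivatives of $w_j$ with respect to $(\xi,\eta)$ are $O(K_1\epsilon)$. Altogether,

$$r=O(K_1\epsilon+|\xi|^2+|\eta|^2),\qquad dr=O(K_1^2\epsilon+|\xi|+|\eta|).$$

The linear part $\mathcal L$ of (B.2) is block triangular, and it is invertible because $Q$ and $\varpi_0$ are. For small $\epsilon$, the map $(\xi,\eta)\mapsto-\mathcal L^{-1}r$ is therefore a contraction of the ball into itself. Its unique fixed point solves $D_aW=0$ and has $\xi,\eta=O(K_1\epsilon)$.

At the fixed point, $W_{\rm b}=O(K_1^2\epsilon^2)$ and

$$w_j=432\,e^{2\pi iK_j\tau_0}\big(1+O(K_1^2\epsilon)\big).$$

Substituting into (B.1) gives (5.3). The real Jacobian $\mathcal L+dr$ of the F-terms is invertible. The no-scale potential $e^{\mathcal K}\mathcal K^{a\bar b}D_aW\overline{D_bW}$ thus has a positive definite Hessian, and all these fields are massive.

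We have not evaluated the implied constants numerically, but their size is easy to assess. In model H they involve a few derivatives of periods at a fixed point of moduli space, and the bulk flux integers. In model S the nodal point approaches large complex structure as $m$ grows. There $P/\alpha$ tends to $(u-u^{-1})(v-v^{-1})$, whose critical points are still nondegenerate, and the periods have regular singularities. The constants therefore grow at most as a fixed power of $1/|q|$, where $q=e^{2\pi i\tau_0/2m}$. By comparison $\epsilon=|q|^{2mK_1}$, which is $|q|^{378}$ in the example (5.8).
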